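\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sla}[1]{{\not\! #1}}

\begin{document}

\title{The polarized Drell-Yan process\\
to all orders in the intrinsic transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the Drell-Yan cross section for two polarized hadrons with the
kinematic power corrections in $k_T/Q$ summed to all orders. For spin $1/2$
all 48 structure functions are obtained as integrals of the eight twist-two
distribution functions, with explicit rational kernels. They obey no linear
relation. For positive distributions we derive two sets of inequalities that
are stronger than general positivity, and we prove each to be complete for the
observables it contains. The first states that the angle-integrated cross
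section is a separable matrix in the two hadron spins. The second bounds the
double helicity asymmetry by the minimum of the unpolarized lepton angular
distribution.
\end{abstract}

\maketitle

\section{Introduction}

Spin asymmetries in semi-inclusive leptoproduction, and more recently in the
Drell-Yan (DY) process~\cite{compass}, have given access to quark distributions
that depend on the transverse momentum $\bm k_T$ as well as on the lightcone
momentum fraction. In the fixed-target DY experiments the lepton pair has a
mass $Q$ of only a few GeV. Neither $k_T/Q$ nor $Q_T/Q$, where $Q_T$ is the
transverse momentum of the pair, is then very small. At leading order in these
ratios half of the terms in the polarized angular distribution are absent.
The subject of this paper is the polarized cross section with the quark
kinematics treated exactly.

Building on the work of Ralston and Soper~\cite{RS}, Tangerman and Mulders
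(TM)~\cite{TM} found the leading-order cross section at measured $Q_T$ in terms
of six distribution functions. Two time-reversal-odd functions were added
later~\cite{Todd}. Arnold, Metz, and Schlegel (AMS)~\cite{AMS} gave the general
decomposition into 48 structure functions and calculated the 24 leading ones.
Lu and Schmidt~\cite{LS} obtained 16 more at order $1/Q$; see also
Ref.~\cite{BM} for a helicity approach. Terms of order $1/Q^2$ were studied for
unpolarized hadrons by Balitsky~\cite{Bal}.

Our starting point is a result of Vladimirov~\cite{Vla}. He summed the
kinematic power corrections, which are the terms of the $1/Q$ expansion made
of derivatives of twist-two distributions, into a hadron tensor with on-shell
quarks. Pilo\~neta and Vladimirov (PV) evaluated this tensor for unpolarized DY
scattering~\cite{PV}, and its analog for leptoproduction off a polarized
target~\cite{PV2}.

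We go beyond this work in two directions. First, we obtain all 48 DY structure
functions to all orders in $k_T/Q$. To our knowledge this has been done before
only for the four unpolarized ones. The result includes the seven
spin-dependent functions of longitudinal photons, which start at order $1/Q^2$
and are not contained in Refs.~\cite{TM,AMS,LS}. The underlying formula holds
for hadrons of any spin and extends to weak bosons.

Second, we ask which values the observables can take. The known inequalities
for inclusive spin asymmetries~\cite{Sof,Artru} and for the lepton angular
distribution~\cite{LT,Fac} express only that a cross section is positive. We
show that a convolution of positive distributions obeys stronger ones, among
them
\begin{equation}
|A_{LL}|+|A_{SS}|+|A_{NN}|\le1,\qquad
|A_{LL}|\le\frac{16\pi}{3}\,\min_\Omega\,
\frac{1}{\sigma_0}\frac{d\sigma_0}{d\Omega}.
\end{equation}
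Here $\sigma_0$ is the unpolarized cross section, and the $A$'s are the
angle-integrated double spin asymmetries along the beam ($L$), along $\bm q_T$
($S$), and normal to both ($N$). For two sets of observables we determine the
allowed region exactly.

A remark on the status of these results in QCD is in order. We take the summed
hadron tensor from Ref.~\cite{Vla}, and draw exact consequences from it. That
tensor leaves out genuine higher-twist distributions, target-mass effects, and
the $Q_T/Q$ corrections from hard radiation. These can contribute at the same
power of $1/Q$ as terms that we keep. Our inequalities require in addition that
the distributions obey the positivity conditions of Ref.~\cite{BBHM}. This is
so in the parton model, but it is not automatic after
renormalization~\cite{CRS}.

The paper is organized as follows. Section~\ref{DY} contains the kinematics and
defines the structure functions. The distributions are introduced in
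Sec.~\ref{For}. In Sec.~\ref{Free} we transform the spin of an on-shell quark to
the dilepton rest frame. The cross sections and the inequalities are derived in
Sec.~\ref{Res}. Limiting cases and checks follow in Sec.~\ref{Dis}.

\section{The Drell-Yan process}\label{DY}

\subsection{The DY cross section}

In the reaction $A+B\to\ell+\bar\ell+X$, let $q$ be the momentum of the lepton
pair, $Q^2=q^2$, and $s=(P_A+P_B)^2$. Leptons and quarks are massless. The
hadron masses $M_A$ and $M_B$ serve only to normalize distribution functions.
In the dilepton rest frame the lepton tensor has only spatial components,
$L^{ij}=Q^2(\delta^{ij}-l^il^j)$, where
$\bm l=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ is the lepton
direction. With the hadron tensor normalized as in TM, one-photon exchange gives
\begin{equation}\label{cross}
\frac{d\sigma}{d^4q\,d\Omega}=\frac{\alpha^2}{2sQ^2}\,\Sigma,\qquad
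\Sigma=\mathrm{tr}\,W-\bm l\cdot W\cdot\bm l,\qquad
\int d\Omega\,\Sigma=\frac{8\pi}{3}\,\mathrm{tr}\,W ,
\end{equation}
where $W$ is the symmetric spatial part of $W^{\mu\nu}$.

\subsection{Kinematics}

Let $A$ move along $+z$ and $B$ along $-z$, and let $\bm q_T$ point along $+x$.
We use $p^\pm=(p^0\pm p^3)/\sqrt2$ and write $p=p^+n_++p^-n_-+p_T$. We define
$x_A=q^+/P_A^+$, $x_B=q^-/P_B^-$, and
\begin{equation}
E_T=\sqrt{Q^2+Q_T^2},\qquad \sin\beta=\frac{Q_T}{E_T},\qquad
\cos\beta=\frac{Q}{E_T},\qquad t=\tan\frac\beta2 .
\end{equation}
The Collins-Soper frame~\cite{CS} is reached by a boost along $x$ from the
collinear frame with $q^3=0$.

Two on-shell partons with $k_a+k_b=q$ have Collins-Soper momenta
$k_{a,b}=\frac12Q(1,\pm\bm n)$, with $\bm n$ a unit vector. Undoing the boost,
one finds their transverse momenta and the fractions $\xi_a=k_a^+/P_A^+$ and
$\xi_b=k_b^-/P_B^-$,
\begin{align}
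\bm k_{aT}&=\tfrac12(Q_T+E_Tn_x,\;Qn_y),&
\xi_a&=\tfrac12x_A(1+n_x\sin\beta+n_z\cos\beta),\nonumber\\
\bm k_{bT}&=\tfrac12(Q_T-E_Tn_x,\;-Qn_y),&
\xi_b&=\tfrac12x_B(1-n_x\sin\beta+n_z\cos\beta).\label{kin}
\end{align}
From $\bm k_T^2=2k^+k^-$ one also has
\begin{equation}\label{kin2}
\frac{\bm k_{aT}^2}{\xi_a}=\frac{E_T^2}{2x_A}(1+n_x\sin\beta-n_z\cos\beta),\qquad
\frac{\bm k_{bT}^2}{\xi_b}=\frac{E_T^2}{2x_B}(1-n_x\sin\beta-n_z\cos\beta).
\end{equation}

These expressions factorize in the stereographic variable
$\zeta=(n_x+in_y)/(1+n_z)$. With $N=1+|\zeta|^2$ we have
\begin{align}
\bm n&=\frac1N\bigl(\zeta+\zeta^*,\;-i(\zeta-\zeta^*),\;1-|\zeta|^2\bigr),
\nonumber\\
\bm m\equiv N\frac{\partial\bm n}{\partial\zeta}
&=\frac1N\bigl(1-\zeta^{*2},\;-i(1+\zeta^{*2}),\;-2\zeta^*\bigr).\label{nm}
\end{align}
Here $\bm m=\bm e_1-i\bm e_2$, where $(\bm e_1,\bm e_2,\bm n)$ is a right-handed
orthonormal frame. We represent transverse momenta by complex numbers,
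$\kappa=k^x+ik^y$. Inserting Eq.~(\ref{nm}) in Eq.~(\ref{kin}), we obtain
\begin{align}
\kappa_a&=E_T\frac{(t+\zeta)(1+t\zeta^*)}{(1+t^2)N},&
\xi_a&=x_A\frac{|1+t\zeta|^2}{(1+t^2)N},\nonumber\\
\kappa_b&=E_T\frac{(t-\zeta)(1-t\zeta^*)}{(1+t^2)N},&
\xi_b&=x_B\frac{|1-t\zeta|^2}{(1+t^2)N}.\label{rat}
\end{align}
We abbreviate $u=\kappa_a/M_A$ and $v=\kappa_b/M_B$.

\subsection{Structure functions}

The polarization of a spin-$\frac12$ hadron is specified in a collinear frame
by its helicity $\lambda$ and by the complex transverse spin $S=S^x+iS^y$.
The AMS decomposition can be written as
\begin{equation}\label{decomp}
\Sigma=\sum_\chi\;\sum_{r=T,L,\pm1,\pm2}W_r^\chi\;Y_r(\theta)\;
\re\bigl(\chi\,e^{-ir\phi}\bigr),
\end{equation}
with
\begin{equation}
Y_T=1+\cos^2\theta,\qquad Y_L=Y_{\pm2}=\sin^2\theta,\qquad Y_{\pm1}=\sin2\theta .
\end{equation}
The labels $T$ and $L$ count as zero in the exponent and are unchanged under
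$r\to-r$. There are ten spin factors $\chi$.

For $\chi=1$ and $\lambda_A\lambda_B$ the observables are $W_T$, $W_L$,
$W_1+W_{-1}$, and $W_2+W_{-2}$. For $\chi=i\lambda_A$ and $i\lambda_B$ they are
$W_1-W_{-1}$ and $W_2-W_{-2}$. For $\chi=iS_A$, $iS_B$, $S_A\lambda_B$,
$\lambda_AS_B$, $S_AS_B$, and $S_AS_B^*$ all six $W_r$ are observable. This makes
$8+4+36=48$ real structure functions.

\section{Formalism}\label{For}

\subsection{The distribution functions}

The leading projections of the quark correlation function of hadron $A$ are
$F=\Phi[\gamma^+]$, $G=\Phi[\gamma^+\gamma_5]$, and
$H_T^i=\Phi[i\sigma^{i+}\gamma_5]$, where
$\Phi[\Gamma]=\frac12\int dk^-\,\Tr[\Gamma\Phi]$. They are the densities of
number, helicity, and transverse polarization. With $H=H_T^x+iH_T^y$, the usual
parametrization for spin $\frac12$~\cite{TM,Todd} becomes
\begin{align}
F&=f_1+f_{1T}^\perp\,\re(iu^*S_A),\nonumber\\
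G&=\lambda_Ag_{1L}+g_{1T}\,\re(u^*S_A),\label{FGH}\\
H&=h_1S_A+\tfrac12h_{1T}^\perp u^2S_A^*+(\lambda_Ah_{1L}^\perp-ih_1^\perp)\,u .
\nonumber
\end{align}
The eight functions depend on $\xi_a$ and $\bm k_{aT}^2$, and carry the gauge
links of the DY process. In the notation of TM,
$h_1=h_{1T}+\frac12|u|^2h_{1T}^\perp$. Antiquark densities are parametrized in
the same way.

We put a bar on the functions of hadron $B$, which depend on $\xi_b$ and
$\bm k_{bT}^2$. Because $B$ moves along $-z$, the two time-reversal-odd terms
change sign,
\begin{align}
\bar F&=\bar f_1-\bar f_{1T}^\perp\,\re(iv^*S_B),\nonumber\\
\bar G&=\lambda_B\bar g_{1L}+\bar g_{1T}\,\re(v^*S_B),\label{FGHb}\\
\bar H&=\bar h_1S_B+\tfrac12\bar h_{1T}^\perp v^2S_B^*
+(\lambda_B\bar h_{1L}^\perp+i\bar h_1^\perp)\,v .\nonumber
\end{align}

\subsection{Positivity}

For a hadron of any spin, $F$, $G$, and $H$ are expectation values of matrices
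in its spin space, which we denote by the same letters. For spin $\frac12$ these
follow on replacing $(S_A^x,S_A^y,\lambda_A)$ by Pauli matrices $\bm\sigma$, and
$(S_B^x,S_B^y,-\lambda_B)$ by Pauli matrices $\bm\tau$. Parity requires $F$ to
be even, and $G$ to be odd, under reflection in the plane spanned by the $z$
axis and $\bm k_T$. We call the distributions {\em positive} if~\cite{BBHM}
\begin{equation}\label{pos}
\begin{pmatrix}F+G&H\\H^\dagger&F-G\end{pmatrix}\ge0,\qquad
\begin{pmatrix}\bar F-\bar G&\bar H\\\bar H^\dagger&\bar F+\bar G\end{pmatrix}\ge0 .
\end{equation}
In any hadron state one then has $F\ge(G^2+|H|^2)^{1/2}$. Taking $\lambda_A=1$
gives in particular
\begin{equation}\label{pos2}
g_{1L}^2+|u|^2(h_1^\perp)^2\le f_1^2 ,
\end{equation}
and likewise for $B$.

\section{Free-quark ensemble}\label{Free}

An ensemble of free massless quarks in $A$, and one of antiquarks in $B$, are
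described by
\begin{equation}\label{free}
\Phi=\delta(k_a^2)\,(F+G\gamma_5+\gamma_5\sla{\mathcal H})\,\sla k_a,\qquad
\overline\Phi=\delta(k_b^2)\,(\bar F-\bar G\gamma_5
+\gamma_5\sla{\bar{\mathcal H}})\,\sla k_b .
\end{equation}
This is the massless limit of the ensemble of TM. The spin vectors
\begin{equation}\label{spinvec}
\mathcal H=H_T+\frac{\bm k_{aT}\cdot\bm H_T}{k_a^+}\,n_-,\qquad
\bar{\mathcal H}=\bar H_T+\frac{\bm k_{bT}\cdot\bar{\bm H}_T}{k_b^-}\,n_+
\end{equation}
are orthogonal to $k_a$ and $k_b$, respectively. If no approximation is made in
the momentum-conserving delta function, the Born diagrams give for the symmetric
part of the hadron tensor
\begin{equation}\label{born}
W^{\mu\nu}=\frac13\sum_ae_a^2\int d^4k_a\,d^4k_b\;\delta^4(k_a+k_b-q)\,
\Tr\bigl[\Phi\gamma^\mu\overline\Phi\gamma^\nu\bigr]_{\rm sym}.
\end{equation}
The sum runs over quark and antiquark flavors.

The result that we take from Ref.~\cite{Vla} is the following; it is summarized
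in Eqs.~(2.11)--(2.18) of PV. The leading term of the QCD factorization formula,
together with all its kinematic power corrections, equals Eq.~(\ref{born})
multiplied by the leading-power hard factor $C_0(Q^2/\mu^2)$. The distributions
are the renormalized twist-two ones, with both rapidity scales equal to $Q^2$.
The factor $C_0$ is independent of spins and angles, and we omit it.

To evaluate the trace we need the spin vectors in the Collins-Soper frame.
A multiple of $k_a$ can be added to $\mathcal H$ without changing $\Phi$. We use
this to make it purely spatial, $\mathcal H=(0,\bm h)$, with $\bm h\perp\bm n$
and $|\bm h|=|H|$. The direction of $\bm h$ can be found without multiplying
Lorentz transformations. Put $\bm w=\bm k_{aT}/k_a^+$, so that
\begin{equation}
\frac{k_a}{k_a^+}=n_++w_T+\tfrac12\bm w^2\,n_- .
\end{equation}
The variation of this vector under $\delta\bm w=\bm H_T$ is precisely
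$\mathcal H$ of Eq.~(\ref{spinvec}). In the Collins-Soper frame the same vector
is a positive multiple of $(1,\bm n)$. Modulo $k_a$, its variation therefore
points along $\delta\bm n=2\,\re(\bm m\,\delta\zeta)/N$.

By Eq.~(\ref{rat}), $w^x+iw^y$ is a positive constant times
$(t+\zeta)/(1+t\zeta)$, whose derivative is $(1-t^2)/(1+t\zeta)^2$. Hence
$\delta\zeta$ has the phase of $(1+t\zeta)^2H$. For hadron $B$ the function is
$(t-\zeta)/(1-t\zeta)$, with derivative $-(1-t^2)/(1-t\zeta)^2$. The extra minus
sign cancels, since this parton moves along $-\bm n$. We conclude that
\begin{equation}\label{wigner}
\bm h=\re\left[\frac{1+t\zeta}{1+t\zeta^*}\,H\,\bm m\right],\qquad
\bar{\bm h}=\re\left[\frac{1-t\zeta}{1-t\zeta^*}\,\bar H\,\bm m\right].
\end{equation}
Only the product of the two Wigner phases will enter,
\begin{equation}\label{omega}
e^{i\omega}=\frac{1-t^2\zeta^2}{1-t^2\zeta^{*2}} .
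\end{equation}

\section{Results}\label{Res}

\subsection{Hadron tensor}

The delta functions in Eq.~(\ref{born}) reduce the momentum integrals to
$\frac18\int d\Omega_{\bm n}$, where $d\Omega_{\bm n}=4\,d^2\zeta/N^2$. We keep
the hemisphere $n_z>0$, on which the parton from $A$ has the larger rapidity.
This is the branch on which the kernels of PV are written. The results of this
section also hold if the whole sphere is kept. We define
\begin{equation}\label{conv}
I[X]=\frac{Q^2}{12}\sum_ae_a^2\int_{n_z>0}d\Omega_{\bm n}\,X
=\frac{Q^2}{3}\sum_ae_a^2\int_{|\zeta|<1}\frac{d^2\zeta}{N^2}\,X ,
\end{equation}
where the arguments of the distributions in $X$ are given by Eq.~(\ref{rat}).

Terms in the trace with one chiral-even and one chiral-odd factor contain an odd
number of Dirac matrices and vanish. The symmetric chiral-even term is
\begin{equation}
4(F\bar F-G\bar G)\,(k_a^\mu k_b^\nu+k_b^\mu k_a^\nu-g^{\mu\nu}k_a\cdot k_b),
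\end{equation}
with spatial components $2Q^2(F\bar F-G\bar G)(\delta^{ij}-n^in^j)$.
The chiral-odd term is
$-\Tr[\sla{\mathcal H}\sla k_a\gamma^\mu\sla{\bar{\mathcal H}}\sla k_b\gamma^\nu]$.
It vanishes when either index is contracted with $k_a$ or $k_b$. For indices
orthogonal to both, $\sla k_a$ can be moved next to $\sla k_b$, and the pair
replaced by $k_a\cdot k_b=Q^2/2$. Using Eq.~(\ref{wigner}), what remains is
\begin{equation}
-2Q^2\bigl[h^i\bar h^j+\bar h^ih^j-(\delta^{ij}-n^in^j)\,\bm h\cdot\bar{\bm h}\bigr]
=-2Q^2\,\re\bigl(e^{i\omega}H\bar H\,m^im^j\bigr).
\end{equation}
Thus, for hadrons of any spin,
\begin{equation}\label{tensor}
W^{ij}=I\Bigl[(F\bar F-G\bar G)(\delta^{ij}-n^in^j)
-\re\bigl(e^{i\omega}H\bar H\,m^im^j\bigr)\Bigr].
\end{equation}
The time components vanish, so the current is exactly conserved.
Since $\bm m\cdot\bm m=0$, the chiral-odd distributions drop out of
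$\mathrm{tr}\,W$ at every order in $k_T/Q$.

\subsection{Cross sections}

Inserting Eq.~(\ref{tensor}) in Eq.~(\ref{cross}) gives
\begin{equation}\label{master}
\Sigma=I\Bigl[(F\bar F-G\bar G)\bigl(1+(\bm l\cdot\bm n)^2\bigr)
+\re\bigl(e^{i\omega}H\bar H\,(\bm l\cdot\bm m)^2\bigr)\Bigr].
\end{equation}
The first term is the average over the quark axis that is familiar from the
geometric description of unpolarized scattering~\cite{Peng}.
From Eq.~(\ref{nm}) one has
\begin{align}
N\,\bm l\cdot\bm n&=\sin\theta\,(\zeta e^{-i\phi}+\zeta^*e^{i\phi})
+(1-|\zeta|^2)\cos\theta,\nonumber\\
N\,\bm l\cdot\bm m&=\sin\theta\,(e^{-i\phi}-\zeta^{*2}e^{i\phi})-2\zeta^*\cos\theta .
\end{align}
Squaring these, we find
\begin{equation}
1+(\bm l\cdot\bm n)^2=\frac1{N^2}\sum_rU_rY_r\,e^{-ir\phi},\qquad
(\bm l\cdot\bm m)^2=\frac1{N^2}\sum_rV_rY_r\,e^{-ir\phi},
\end{equation}
with the polynomials
\begin{equation}\label{UV}
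\begin{array}{c|cccccc}
r&T&L&1&-1&2&-2\\ \hline
U_r&\ 1+|\zeta|^4\ &\ 4|\zeta|^2\ &\ \zeta(1-|\zeta|^2)\ &\ \zeta^*(1-|\zeta|^2)\ &
\ \zeta^2\ &\ \zeta^{*2}\\
V_r&2\zeta^{*2}&-4\zeta^{*2}&-2\zeta^*&2\zeta^{*3}&1&\zeta^{*4}
\end{array}
\end{equation}
For spin $\frac12$ we multiply out Eqs.~(\ref{FGH}) and~(\ref{FGHb}), using
$2\,\re X\,\re Y=\re(XY+XY^*)$. The products take the form
\begin{equation}
F\bar F-G\bar G=\sum_\chi\re(E_\chi\,\chi),\qquad
H\bar H=\sum_\chi(O_\chi\,\chi+O'_\chi\,\chi^*),
\end{equation}
where
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\chi&E_\chi&O_\chi&O'_\chi\\ \hline
1&f_1\bar f_1&h_1^\perp\bar h_1^\perp\,uv&0\\
\lambda_A\lambda_B&-g_{1L}\bar g_{1L}&h_{1L}^\perp\bar h_{1L}^\perp\,uv&0\\
i\lambda_A&0&h_{1L}^\perp\bar h_1^\perp\,uv&0\\
i\lambda_B&0&-h_1^\perp\bar h_{1L}^\perp\,uv&0\\
iS_A&f_{1T}^\perp\bar f_1\,u^*&h_1\bar h_1^\perp\,v&
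-\frac12h_{1T}^\perp\bar h_1^\perp\,u^2v\\
iS_B&-f_1\bar f_{1T}^\perp\,v^*&-h_1^\perp\bar h_1\,u&
\frac12h_1^\perp\bar h_{1T}^\perp\,uv^2\\
S_A\lambda_B&-g_{1T}\bar g_{1L}\,u^*&h_1\bar h_{1L}^\perp\,v&
\frac12h_{1T}^\perp\bar h_{1L}^\perp\,u^2v\\
\lambda_AS_B&-g_{1L}\bar g_{1T}\,v^*&h_{1L}^\perp\bar h_1\,u&
\frac12h_{1L}^\perp\bar h_{1T}^\perp\,uv^2\\
S_AS_B&\frac12(f_{1T}^\perp\bar f_{1T}^\perp-g_{1T}\bar g_{1T})\,u^*v^*&
h_1\bar h_1&\frac14h_{1T}^\perp\bar h_{1T}^\perp\,u^2v^2\\
S_AS_B^*&-\frac12(f_{1T}^\perp\bar f_{1T}^\perp+g_{1T}\bar g_{1T})\,u^*v&
\frac12h_1\bar h_{1T}^\perp\,v^2&\frac12h_{1T}^\perp\bar h_1\,u^2
\end{array}
\end{equation}
The reflection $\zeta\to\zeta^*$ leaves the measure and the arguments of the
distributions unchanged, and it conjugates $u$, $v$, $e^{i\omega}$, $U_r$, and
$V_r$. The imaginary parts of their products therefore integrate to zero.
Comparing with Eq.~(\ref{decomp}), we obtain all 48 structure functions:
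\begin{equation}\label{main}
\boxed{\;W_r^\chi=I\left[\frac1{N^2}\,\re\Bigl\{E_\chi U_r
+e^{i\omega}\bigl(O_\chi V_r+O'_\chi V_{-r}\bigr)\Bigr\}\right].\;}
\end{equation}

The extension to weak bosons is short. Let $C_{\eta\eta'}$ be the sum of
couplings and propagators for helicity sign $\eta$ of the parton from $A$ and
$\eta'$ of the lepton, normalized to $e_a$ for photon exchange. A chiral vertex
only rescales the two helicity amplitudes of that parton. For fixed $\eta'$ this
replaces $F\pm G$ by $|C_{\pm\eta'}|^2(F\pm G)$, and $H$ by
$C_{+\eta'}^*C_{-\eta'}H$. States of definite helicity give the usual factor
$(1+\eta\eta'\,\bm l\cdot\bm n)^2$. The chiral-odd tensor is symmetric, so it
does not couple to the antisymmetric part of the lepton tensor. For each
annihilating flavor pair, $e_a^2$ times the integrand of Eq.~(\ref{master})
thus becomes
\begin{align}
&\frac14\sum_{\eta,\eta'}|C_{\eta\eta'}|^2(F+\eta G)(\bar F-\eta\bar G)
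(1+\eta\eta'\,\bm l\cdot\bm n)^2\nonumber\\
&\qquad+\frac12\sum_{\eta'}\re\bigl(C_{+\eta'}^*C_{-\eta'}\,
e^{i\omega}H\bar H\,(\bm l\cdot\bm m)^2\bigr).
\end{align}
In what follows we return to photon exchange.

\subsection{Absence of linear relations}\label{lin}

In the rest of this section $q$ is fixed, with $Q_T>0$, and the distributions of
$A$ and $B$ are treated as unrelated. We use the following fact, proven in the
Appendix. Take any set of observables linear in $W$, and let $\mathcal C$ be the
closed convex cone generated by the values of their integrand for positive
distributions. Then the observables lie in $\mathcal C$, and every point in the
relative interior of $\mathcal C$ is produced by smooth positive distributions.

One may ask whether some analog of the Lam-Tung relation~\cite{LT} holds among
the 48 functions. Suppose that a combination $\sum c_r^\chi W_r^\chi$ of them
vanishes for all positive distributions, with coefficients that may depend on
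the kinematics. Then it vanishes on $\mathcal C$, and so for the integrand of
Eq.~(\ref{main}). The integrand is bilinear in the distributions, and
Eq.~(\ref{pos}) holds on an open set of their values. The combination therefore
vanishes for arbitrary values of the distributions.

The product of distributions in each $O_\chi$ occurs nowhere else in
Eq.~(\ref{table}). Keeping only that product and taking $\zeta$ real, so that
$u$ and $v$ are real and $\omega=0$, we find
\begin{equation}
c_2^\chi-2c_1^\chi\,\zeta+(2c_T^\chi-4c_L^\chi)\,\zeta^2+2c_{-1}^\chi\,\zeta^3
+c_{-2}^\chi\,\zeta^4=0
\end{equation}
on an interval. Hence $c^\chi_{\pm1}=c^\chi_{\pm2}=0$ and $c_T^\chi=2c_L^\chi$.
What is left is a relation among the traces
$2W_T^\chi+W_L^\chi=2I[\re E_\chi]$. But the eight nonzero $E_\chi$ are linearly
independent bilinear forms in the distributions. It follows that {\em the 48
structure functions obey no linear relation at any point with $Q_T>0$}.

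\subsection{Angle-integrated asymmetries}\label{sep}

There are, however, inequalities. By Eq.~(\ref{tensor}), $\mathrm{tr}\,W$ is the
expectation value of the following matrix in the two hadron spins:
\begin{equation}\label{R}
\mathcal R=I\bigl[(F+G)\otimes(\bar F-\bar G)+(F-G)\otimes(\bar F+\bar G)\bigr].
\end{equation}
Such cross section matrices, and the notion of separability for them, are
reviewed in Ref.~\cite{Artru}. General principles require $\mathcal R$ to be
positive and to be invariant under the reflection $\Pi$ in the $xz$ plane.
Equations~(\ref{pos}) and~(\ref{R}) show that it is also {\em separable}, that
is, a sum of products of positive matrices.

There is no further constraint. A separable matrix that is invariant under
$\Pi$ is a sum of terms
\begin{equation}\label{gen}
\rho_A\otimes\rho_B+\Pi\rho_A\Pi^\dagger\otimes\Pi\rho_B\Pi^\dagger,
\qquad\rho_A,\rho_B\ge0 .
\end{equation}
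At $\zeta=0$ both transverse momenta point along $x$. There we choose
$H=\bar H=0$ and
\begin{equation}
F+G=\rho_A,\quad F-G=\Pi\rho_A\Pi^\dagger,\quad
\bar F-\bar G=\rho_B,\quad\bar F+\bar G=\Pi\rho_B\Pi^\dagger .
\end{equation}
This choice respects parity and Eq.~(\ref{pos}), and it turns the integrand of
Eq.~(\ref{R}) into Eq.~(\ref{gen}). Thus, {\em for hadrons of any spin, the cone
$\mathcal C$ for $\mathcal R$ consists exactly of the separable,
reflection-invariant matrices}.

For spin $\frac12$ this can be made explicit. The angle-integrated cross section
contains seven asymmetries,
\begin{align}
\sigma/\sigma_0={}&1+A_{N0}S_A^y+A_{0N}S_B^y+A_{NN}S_A^yS_B^y+A_{SS}S_A^xS_B^x
\nonumber\\
&+A_{LL}\lambda_A\lambda_B+A_{SL}S_A^x\lambda_B+A_{LS}\lambda_AS_B^x .
\end{align}
The matrix $\mathcal R$ commutes with $\sigma_y\tau_y$. On the subspace
$\sigma_y\tau_y=\epsilon=\pm1$ one has $\tau_y=\epsilon\sigma_y$,
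$\sigma_x\tau_x=-\epsilon\sigma_z\tau_z$, and
$\sigma_z\tau_x=\epsilon\sigma_x\tau_z$. There $\mathcal R$ is proportional to
\begin{equation}
1+\epsilon A_{NN}+(A_{N0}+\epsilon A_{0N})\,\sigma_y
-(A_{LL}+\epsilon A_{SS})\,\sigma_z\tau_z
-(A_{SL}-\epsilon A_{LS})\,\sigma_x\tau_z .
\end{equation}
The three matrices in this expression anticommute and square to one, so the
eigenvalues can be read off as for Pauli matrices.

A matrix on $\mathbb C^2\otimes\mathbb C^2$ is separable if and only if both it
and its partial transpose are positive~\cite{PH}. Transposition on $B$ sends
$\tau_y\to-\tau_y$, and so reverses $A_{0N}$ and $A_{NN}$. Separability is
therefore equivalent to the four inequalities
\begin{equation}\label{four}
\boxed{\;\sqrt{(A_{N0}+\epsilon A_{0N})^2+(A_{LL}+\epsilon'A_{SS})^2
+(A_{SL}-\epsilon'A_{LS})^2}\;\le\;1+\epsilon A_{NN},\;}
\end{equation}
with independent signs $\epsilon$ and $\epsilon'$. They hold to all orders in
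$k_T/Q$, and any seven numbers that satisfy them strictly are produced by
positive distributions.

The two inequalities with $\epsilon'=\epsilon$ are Soffer's general
bounds~\cite{Sof}, written for our axes. Those with $\epsilon'=-\epsilon$ are
additional. A suitable choice of the signs gives
\begin{equation}\label{octa}
|A_{LL}|+|A_{SS}|+|A_{NN}|\le1 .
\end{equation}
General positivity allows the left-hand side to reach 3, for instance at
$A_{LL}=A_{NN}=-A_{SS}=-1$. The gain can also be expressed as a volume. In the
eigenbasis of $\sigma_y$ and $\tau_y$ the normalized $\mathcal R$ is a general
two-qubit ``X state'', and in the flat measure a fraction $2/5$ of these states
is separable~\cite{MS}. So Eq.~(\ref{four}) excludes three fifths of the
seven-dimensional region allowed by general positivity.

\subsection{Helicity asymmetry and lepton angular distribution}

A second bound comes from the product form of the quark-antiquark spin state at
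fixed momenta, whose role in unpolarized scattering was discussed in
Ref.~\cite{BBNU}. Let $W_0$ be the unpolarized tensor, so that
$\mathrm{tr}\,W_0=2I[f_1\bar f_1]$ and
$A_{LL}=-I[g_{1L}\bar g_{1L}]/I[f_1\bar f_1]$. Equation~(\ref{pos2}) and the
Schwarz inequality give
\begin{equation}
|g_{1L}\bar g_{1L}|+|uv\,h_1^\perp\bar h_1^\perp|\le f_1\bar f_1 .
\end{equation}
Since $|\bm l\cdot\bm m|^2=1-(\bm l\cdot\bm n)^2\le1$, the integrand of
$\bm l\cdot W_0\cdot\bm l$ lies between 0 and
$2f_1\bar f_1-|g_{1L}\bar g_{1L}|$. After integration,
\begin{equation}\label{eig}
0\le\frac{\bm l\cdot W_0\cdot\bm l}{\mathrm{tr}\,W_0}\le1-\tfrac12|A_{LL}| .
\end{equation}
By Eq.~(\ref{cross}) this means that, for every lepton direction,
\begin{equation}\label{ang}
\boxed{\;\frac{3}{16\pi}\,|A_{LL}|\;\le\;\frac1{\sigma_0}\frac{d\sigma_0}{d\Omega}
\;\le\;\frac3{8\pi}.\;}
\end{equation}
The upper bound is general positivity~\cite{LT,Fac}. The lower bound limits a
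spin asymmetry by means of an unpolarized measurement. Write the unpolarized
distribution as
$1+\lambda_\theta\cos^2\theta+\mu\sin2\theta\cos\phi+\frac12\nu\sin^2\theta\cos2\phi$
and take $\bm l=\hat{\bm y}$. Then
\begin{equation}
|A_{LL}|\le1-\frac{\lambda_\theta+2\nu-1}{\lambda_\theta+3}.
\end{equation}
A violation of the Lam-Tung relation with $\lambda_\theta+2\nu>1$ therefore
forces $|A_{LL}|$ below one.

Together with $|A_{LL}|\le1$, Eq.~(\ref{ang}) is the only constraint on $W_0$
and $A_{LL}$. To prove this, take any reflection-invariant $W_0$ with
$\mathrm{tr}\,W_0=1$, and any $A\equiv|A_{LL}|\le1$, that satisfy
Eq.~(\ref{eig}). One eigenvector of $W_0$ is $\hat{\bm y}$ and the other two lie
in the $xz$ plane. Let $P_i$ be the projectors on them, with eigenvalues
$0\le w_i\le1-A/2$. Then
\begin{equation}
\sum_{i=1}^3\min(w_i,A/2)\ge A .
\end{equation}
This is clear if two of the $w_i$ exceed $A/2$. If none does, the sum is 1.
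If only $w_1$ does, the sum is $A/2+1-w_1\ge A$. We can therefore choose
$0\le c_i\le\min(w_i,A/2)$ with $\sum c_i=A$, and write
\begin{equation}\label{split}
W_0=\sum_i(w_i-c_i)\,P_i+\sum_i(\tfrac12A-c_i)\,(1-P_i).
\end{equation}
All coefficients are nonnegative, and the second sum has trace $A$.

The tensor $1-P_i$ is the integrand for $\bm n$ along the $i$th eigenvector,
with no chiral-odd functions. Choosing $|g_{1L}|=f_1$ and $|\bar g_{1L}|=\bar f_1$
gives it a helicity asymmetry $+1$ or $-1$, as required. To obtain $P_i$ we keep
only $|uh_1^\perp|=f_1$ and $|v\bar h_1^\perp|=\bar f_1$, and take $\zeta$ real.
Then $\bm e_2=\hat{\bm y}$, and the integrand is proportional to
\begin{equation}
(e_1^ie_1^j+e_2^ie_2^j)\pm(e_1^ie_1^j-e_2^ie_2^j),
\end{equation}
with zero helicity asymmetry. As $\zeta$ varies, and including limits, this
gives the projector on $\hat{\bm y}$ or on any direction in the $xz$ plane. All
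these choices obey Eq.~(\ref{pos}). Equation~(\ref{split}) thus represents the
given $W_0$ and $A_{LL}$ as a point of $\mathcal C$.

\section{Discussion and conclusion}\label{Dis}

We now connect Eq.~(\ref{main}) with the results at fixed order in $1/Q$ and with
those for unpolarized hadrons. After that we consider $Q_T=0$ and a solvable
example.

\subsection{Expansion in $1/Q$}

According to Eq.~(\ref{kin}),
$\frac14Q^2d\Omega_{\bm n}=Q\,d^2\bm k_{aT}/(E_Tn_z)$. Let the distributions be
smooth in $\xi$ and, with their derivatives, fall off faster than any power of
$k_T$. We can then expand at fixed transverse momenta. With
$\Delta=\kappa_a-\kappa_b$, the first terms are
\begin{gather}
t\simeq\frac{Q_T}{2Q},\qquad\zeta\simeq\frac{\Delta}{2Q},\qquad
\frac{Q}{E_Tn_z}\simeq1-\frac{2\,\bm k_{aT}\cdot\bm k_{bT}}{Q^2},\nonumber\\
\xi_a\simeq x_A\Bigl(1-\frac{\bm k_{bT}^2}{Q^2}\Bigr),\qquad
\xi_b\simeq x_B\Bigl(1-\frac{\bm k_{aT}^2}{Q^2}\Bigr).
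\end{gather}
Each of these series proceeds in steps of $1/Q^2$, and hence so does the
expansion of each structure function. At lowest order $I$ becomes the
convolution of TM,
\begin{equation}
I_0[X]=\frac13\sum_ae_a^2\int d^2\bm k_{aT}\,d^2\bm k_{bT}\;
\delta^2(\bm k_{aT}+\bm k_{bT}-\bm q_T)\;X\Big|_{\xi_a=x_A,\;\xi_b=x_B}.
\end{equation}
Equation~(\ref{main}) then reduces to
\begin{subequations}
\begin{align}
W_T^\chi&\simeq I_0[\re E_\chi],\qquad W_2^\chi\simeq I_0[\re O_\chi],\qquad
W_{-2}^\chi\simeq I_0[\re O'_\chi],\label{LP}\\
W_1^\chi&\simeq\frac1Q\,I_0\bigl[\re(\tfrac12E_\chi\Delta-O_\chi\Delta^*)\bigr],\qquad
W_{-1}^\chi\simeq\frac1Q\,I_0\bigl[\re(\tfrac12E_\chi\Delta^*-O'_\chi\Delta^*)\bigr],
\label{NLP}\\
W_L^\chi&\simeq\frac1{Q^2}\,I_0\Bigl[\re\bigl(E_\chi|\Delta|^2
-(O_\chi+O'_\chi)\Delta^{*2}\bigr)\Bigr].\label{NNLP}
\end{align}
\end{subequations}
The three lines contain 24, 16, and 8 observables.

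The first line is the leading-order result of TM and AMS. For example,
\begin{equation}
2\,\re(\kappa_a\kappa_b)=\bm k_{aT}^2+\bm k_{bT}^2
-\frac{(\bm k_{aT}^2-\bm k_{bT}^2)^2}{Q_T^2}
\end{equation}
shows that $W_2^{\lambda_A\lambda_B}$ equals $\frac18V_{2,2}^{LL}$ of TM.
The second line is the twist-two part of the terms of order $1/Q$. In particular,
$W_1^1+W_{-1}^1$ and $-W_1^{iS_A}$ reproduce Eqs.~(42) and~(47) of
Ref.~\cite{LS}, up to the normalization of the convolution, when these are taken
in the Collins-Soper frame without quark-gluon and quark-mass terms. The third
line gives the longitudinal-photon functions for every polarization.

\subsection{Unpolarized hadrons}

The first row of Eq.~(\ref{table}) provides an all-order test of the phase
$\omega$. From Eqs.~(\ref{nm}), (\ref{rat}), and~(\ref{omega}),
\begin{equation}
e^{i\omega}\kappa_a\kappa_b=\tfrac14\bigl(Q_T^2\,m_x^{*2}-Q^2\,m_z^{*2}\bigr).
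\end{equation}
Using $m_i^*m_j=\delta_{ij}-n_in_j-i\epsilon_{ijk}n_k$, one finds
\begin{align}
W_L^1&=I\left[(1-n_z^2)\,f_1\bar f_1
+\frac{Q^2(1-n_z^2)^2+Q_T^2(n_y^2-n_x^2n_z^2)}{4M_AM_B}\,
h_1^\perp\bar h_1^\perp\right],\nonumber\\
W_1^1+W_{-1}^1&=I\left[n_xn_z\left(f_1\bar f_1
-\frac{\bm k_{aT}\cdot\bm k_{bT}}{M_AM_B}\,h_1^\perp\bar h_1^\perp\right)\right].
\end{align}
With $n_x=\re\,\Delta/E_T$ and $n_y=\im\,\Delta/Q$, these are the kernels in
Eqs.~(2.52) and~(2.53) of PV.

\subsection{$Q_T=0$}

At $Q_T=0$ one has $t=\omega=0$ and $\kappa_a=-\kappa_b=Q\zeta/N$. With
$z=|\zeta|^2$, the distributions are evaluated at
$\xi_a/x_A=\xi_b/x_B=1/(1+z)$ and $\bm k_T^2=Q^2z/(1+z)^2$. The integral over
the phase of $\zeta$ vanishes unless $r$ equals the number of factors $S$ in
$\chi$ minus the number of factors $S^*$. Eleven structure functions survive, of
which TM found the four leading ones.

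For instance, the coefficient of $\sin^2\theta\cos(2\phi-\phi_A-\phi_B)$, with
$\phi_{A,B}$ the azimuths of the spins, is
\begin{align}
W_2^{S_AS_B}=\frac{\pi Q^2}{3}\sum_ae_a^2\int_0^1\frac{dz}{(1+z)^4}\biggl[&h_1\bar h_1
+\frac{z\,\bm k_T^2}{2M_AM_B}(g_{1T}\bar g_{1T}-f_{1T}^\perp\bar f_{1T}^\perp)
\nonumber\\
&+\frac{z^2\,\bm k_T^4}{4M_A^2M_B^2}\,h_{1T}^\perp\bar h_{1T}^\perp\biggr].
\end{align}
The transversity signal thus receives a chiral-even admixture at order $1/Q^2$,
and one from $h_{1T}^\perp$ at order $1/Q^4$. Backgrounds of the first kind were
discussed for other transverse asymmetries in Ref.~\cite{BDK}.

\subsection{Gaussian transverse momentum distributions}

The integrals can be done for a Gaussian whose width is proportional to $\xi$,
\begin{equation}
f_1(\xi,\bm k_T^2)=f_0\,\exp\bigl(-c\,\xi-R^2\bm k_T^2/\xi\bigr),
\end{equation}
with flavor-independent $c$ and $R$ for each hadron. The hemisphere $n_z<0$ is
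now exponentially suppressed at large $Q$, and we include it. Define
$a_\pm=\frac12(R_A^2E_T^2/x_A\pm c_Ax_A)$, and $b_\pm$ likewise for $B$. By
Eqs.~(\ref{kin}) and~(\ref{kin2}) the total exponent is
$-a_+-b_++\bm K\cdot\bm n$, with
\begin{equation}
\bm K=\bigl((b_+-a_+)\sin\beta,\;0,\;(a_-+b_-)\cos\beta\bigr).
\end{equation}
We differentiate $\int d\Omega_{\bm n}\,e^{\bm K\cdot\bm n}=4\pi\sinh K/K$ with
respect to $\bm K$, and write $\mathcal L=\coth K-1/K$. This gives
\begin{align}
I[f_1\bar f_1]&=\frac{\pi Q^2}{3}\,e^{-a_+-b_+}\,\frac{\sinh K}{K}
\sum_ae_a^2f_0\bar f_0,\nonumber\\
W_0^{ij}&=I[f_1\bar f_1]\left[\Bigl(1-\frac{\mathcal L}{K}\Bigr)\delta^{ij}
-\Bigl(1-\frac{3\mathcal L}{K}\Bigr)\frac{K^iK^j}{K^2}\right].
\end{align}
Suppose that $h_1$ has the same shape and that the other polarized functions
vanish. At $Q_T=0$, and for $K_z>0$, the average of $1/N^2=(1+n_z)^2/4$ yields
\begin{equation}
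W_2^{S_AS_B}=\tfrac12\bigl(1+\mathcal L-\mathcal L/K\bigr)\,I[h_1\bar h_1].
\end{equation}
For large $K$ the prefactor is $1-1/K+\dots$, where
$K\simeq Q^2/\langle\bm k_T^2\rangle$ if the two widths are equal.

\subsection{Conclusion}

We have extended the polarized DY cross section of Tangerman and Mulders to all
orders in $k_T/Q$. Equations~(\ref{UV}), (\ref{table}), and~(\ref{main}) give
the 48 structure functions in terms of the eight twist-two distributions, with
no new nonperturbative input.

The structure functions obey no linear relation, but for positive distributions
they obey Eqs.~(\ref{four}) and~(\ref{ang}), and neither of these can be
improved. The inequalities involve only measured quantities and require no model
for the distributions. A violation would point either to contributions beyond
the kinematic power corrections or to distributions that are not positive. We
have not determined the joint allowed region of all 48 functions in closed form.

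\appendix

\section{Localization method}

Here we prove the statement made at the beginning of Sec.~\ref{lin}. Fix $q$
with $Q_T>0$. Adding the contributions of $\zeta$ and $\zeta^*$, we can restrict
the integral~(\ref{conv}) to the half disk
$D=\{|\zeta|<1,\ \im\,\zeta>0\}$. On $D$ neither transverse momentum vanishes.

Let $d$ denote the matrices $(F,G,H)$ after the rotation about $z$ that brings
$\bm k_{aT}$ to the positive $x$ axis, and define $\bar d$ likewise. For spin
$\frac12$, $d$ consists of the eight distributions multiplied by the powers of
$|u|$ that appear in Eq.~(\ref{FGH}). In terms of $d$ and $\bar d$, parity and
positivity are conditions that do not depend on the momenta.

A finite list $X$ of observables linear in $W$ is an integral over $D$, with
positive weight, of a vector $X(\zeta;d,\bar d)$. This vector is bilinear in $d$
and $\bar d$, and continuous in $\zeta$ on the closure of $D$ except at
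$\zeta=\pm t$. Let $\mathcal C$ be the closed convex cone generated by its values
for positive $d$ and $\bar d$. Then $X\in\mathcal C$. By continuity $\mathcal C$
also contains the values on the boundary of $D$ that were used in
Sec.~\ref{Res}.

For the converse, note from Eqs.~(\ref{kin}) and~(\ref{kin2}) that $\xi_a$ and
$\bm k_{aT}^2$ determine both $n_x\sin\beta\pm n_z\cos\beta$. Since
$\sin\beta\cos\beta\ne0$, they determine $n_x$ and $n_z$, and so the point of
$D$. The map $\zeta\mapsto(\xi_a,\bm k_{aT}^2)$ is thus a diffeomorphism of $D$
onto an open set. The same holds for $(\xi_b,\bm k_{bT}^2)$. Any smooth positive
$d(\zeta)$ and $\bar d(\zeta)$ with compact support in $D$ therefore come from
smooth positive distributions, which we take to vanish elsewhere.

Now let $X$ be in the relative interior of $\mathcal C$. A convex set and its
closure have the same relative interior. So $X$ lies inside a small simplex
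whose vertices are finite nonnegative combinations of generators
$X_j=X(\zeta_j;d_j,\bar d_j)$ with $\zeta_j\in D$. Consequently $X$ remains a
nonnegative combination of the $X_j$ if these are changed slightly within the
linear span of $\mathcal C$.

Choose smooth bumps $\varphi_j\ge0$ with disjoint supports close to the
$\zeta_j$, normalized by $I[\varphi_j^2]=1$ for one flavor. The vectors
$X_j'=I[\varphi_j^2\,X(\zeta;d_j,\bar d_j)]$ lie in $\mathcal C$ and are as close
to the $X_j$ as we wish. Hence $X=\sum_jp_jX_j'$ with $p_j\ge0$. The
distributions
\begin{equation}
d(\zeta)=\sum_jp_j\,\varphi_j(\zeta)\,d_j,\qquad
\bar d(\zeta)=\sum_j\varphi_j(\zeta)\,\bar d_j
\end{equation}
are smooth and positive. There are no cross terms between different bumps, so
they produce exactly $X$.

\begin{thebibliography}{99}

\bibitem{compass} M. Aghasyan {\em et al.} (COMPASS), Phys. Rev. Lett. {\bf 119},
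112002 (2017).

\bibitem{RS} J.P. Ralston and D.E. Soper, Nucl. Phys. {\bf B152}, 109 (1979).

\bibitem{TM} R.D. Tangerman and P.J. Mulders, Phys. Rev. D {\bf 51}, 3357 (1995),
hep-ph/9403227.

\bibitem{Todd} D. Sivers, Phys. Rev. D {\bf 41}, 83 (1990); D. Boer and
P.J. Mulders, Phys. Rev. D {\bf 57}, 5780 (1998); D. Boer, Phys. Rev. D {\bf 60},
014012 (1999); J.C. Collins, Phys. Lett. B {\bf 536}, 43 (2002).

\bibitem{AMS} S. Arnold, A. Metz, and M. Schlegel, Phys. Rev. D {\bf 79}, 034005
(2009), arXiv:0809.2262.

\bibitem{LS} Z. Lu and I. Schmidt, Phys. Rev. D {\bf 84}, 114004 (2011),
arXiv:1109.3232.

\bibitem{BM} M. Boglione and S. Melis, Phys. Rev. D {\bf 84}, 034038 (2011),
arXiv:1103.2084.

\bibitem{Bal} I. Balitsky, JHEP {\bf 05} (2021) 046; arXiv:2404.15116.

\bibitem{Vla} A. Vladimirov, JHEP {\bf 12} (2023) 008, arXiv:2307.13054.

\bibitem{PV} S. Pilo\~neta and A. Vladimirov, JHEP {\bf 12} (2024) 059,
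arXiv:2407.06277.

\bibitem{PV2} S. Pilo\~neta and A. Vladimirov, arXiv:2510.14496.

\bibitem{Sof} J. Soffer, Phys. Rev. Lett. {\bf 91}, 092005 (2003),
hep-ph/0305222; Z.-B. Kang and J. Soffer, Phys. Rev. D {\bf 83}, 114020 (2011),
arXiv:1104.2920.

\bibitem{Artru} X. Artru, M. Elchikh, J.-M. Richard, J. Soffer, and
O.V. Teryaev, Phys. Rep. {\bf 470}, 1 (2009), arXiv:0802.0164.

\bibitem{LT} C.S. Lam and W.-K. Tung, Phys. Rev. D {\bf 18}, 2447 (1978).

\bibitem{Fac} P. Faccioli, C. Louren\c co, J. Seixas, and H.K. W\"ohri,
Phys. Rev. D {\bf 83}, 056008 (2011), arXiv:1102.3946.

\bibitem{BBHM} A. Bacchetta, M. Boglione, A. Henneman, and P.J. Mulders,
Phys. Rev. Lett. {\bf 85}, 712 (2000).

\bibitem{CRS} J. Collins, T.C. Rogers, and N. Sato, Phys. Rev. D {\bf 105},
076010 (2022).

\bibitem{CS} J.C. Collins and D.E. Soper, Phys. Rev. D {\bf 16}, 2219 (1977).

\bibitem{Peng} J.-C. Peng, W.-C. Chang, R.E. McClellan, and O. Teryaev,
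Phys. Lett. B {\bf 758}, 384 (2016).

\bibitem{PH} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996); M. Horodecki,
P. Horodecki, and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).

\bibitem{MS} S. Milz and W.T. Strunz, J. Phys. A {\bf 48}, 035306 (2015).

\bibitem{BBNU} D. Boer, A. Brandenburg, O. Nachtmann, and A. Utermann,
Eur. Phys. J. C {\bf 40}, 55 (2005), hep-ph/0411068; O. Nachtmann,
arXiv:1401.7587.

\bibitem{BDK} D. Boer, W.J. den Dunnen, and A. Kotzinian, Phys. Rev. D {\bf 83},
114032 (2011), arXiv:1103.0908.

\end{thebibliography}

\end{document}
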